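# How far fake news spreads: the critical case and the exact scale of survival on the configuration model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad and Shneer studied fake news and its correction, spreading from one source on the configuration model. They showed that fake news can reach a positive fraction of the vertices if its Malthusian parameter is the larger one, and cannot if it is the smaller one. They left open the case of equality, and conjectured an exponent for the sublinear regime. We settle both questions. We give a necessary and sufficient condition for strong survival, and find the exponent for every joint law of positive traversal times. The conjecture holds up to a second phase transition and fails beyond it. We also find the order of magnitude up to constants. Under regularity assumptions, it carries a factor $(\log n)^{-1/2}$ at the new transition and $(\log n)^{-3/2}$ beyond it.

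## 1. Model, previous work and results

### 1.1 The model

Consider the configuration model on $n$ vertices with degrees $d_v\ge1$ and even total degree $\ell$. Let $D_n$ be the degree of a uniform vertex. We assume throughout that

$$D_n\Rightarrow D,\qquad E[D_n^2\log D_n]\to E[D^2\log D]<\infty,\qquad \nu:=\frac{E[D(D-1)]}{E D}>1 .$$

These are the degree assumptions of [1], without the requirement $D\ge2$. They imply that $D_n^2\log D_n$ is uniformly integrable, that $\max_v d_v=o(\sqrt n)$, and that $\nu_n:=\ell^{-1}\sum_v d_v(d_v-1)\to\nu$.

The edges carry i.i.d. copies of a pair $(X,Y)\in(0,\infty)^2$, the traversal times of the fake and the correct news. The two coordinates may be dependent. We put $Z=Y-X$ and assume, as in [1], that $P(Z>0)>0$. Paths are self-avoiding, and $X(\pi)$, $Y(\pi)$ denote the total weights of a path $\pi$.

The fake news starts at a uniform vertex $o$ at time $0$. The correction starts there after a fixed delay $a\ge0$, and reaches $v$ at time $T^R(v)=a+\min_{\pi:o\to v}Y(\pi)$. As in [1, §3.1], fake news is stopped at any vertex that it does not reach strictly first. Formally, a path $\pi$ from $o$ is *open* if

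$$X(\pi[o,u])<T^R(u)\quad\text{for every vertex }u\ne o\text{ of }\pi .$$

A vertex $v$ is *exposed* if an open path ends at it, and $T^F(v)$ is the least $X$-length of such a path ($\infty$ if there is none). Let $N_n$ be the number of exposed vertices. *Strong survival* means that $\liminf_n P(N_n\ge\eta n)>0$ for some $\eta>0$.

The Malthusian parameters are defined by

$$\nu_nE e^{-\lambda_n^FX}=1,\qquad \nu_nE e^{-\lambda_n^RY}=1 .$$

Their limits $\lambda^F,\lambda^R$ solve the same equations with $\nu$ in place of $\nu_n$.

For each fixed radius, the weighted ball around $o$ converges in total variation to that of the unimodular Galton–Watson tree with degree law $D$ [10, Ch. 4]. Let $\zeta$ be the probability that this tree is infinite. Let $q$ be the probability that infinitely many of its vertices are exposed. We show in Lemma 5 that

$$\lim_{C\to\infty}\liminf_n P(N_n\le C)\ge1-q. \tag{1}$$

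For $b_n\to\infty$, we say that $N_n$ *has order $b_n$ on survival* if

$$\lim_{C\to\infty}\liminf_n P(b_n/C\le N_n\le Cb_n)=q .$$

Together with (1), this accounts for all the probability.

### 1.2 Previous results

The best previous results are those of van der Hofstad and Shneer [1], who build on [2].

- Strong survival holds if $\lambda^F>\lambda^R$ and fails if $\lambda^F<\lambda^R$ [1, Theorem 8].
- The case $\lambda^F=\lambda^R$ is left open, even for exponential weights of equal rate [1, §2.3].
- For $\lambda^F<\lambda^R$, they state an upper bound of order $n^{\lambda_n^F/\lambda_n^R}$ [1, Theorem 28]. They expect $n^{\lambda^F/\lambda^R+o(1)}$ to be sharp when survival is weak but not strong, and ask for a lower bound [1, §2.3].

I know of no later progress on these two questions.

Whether $q>0$ is a question about killed branching random walk, treated in [1, 3, 4, 5]. Competition in which each type blocks the other is studied, for exponential weights, in [6, 7]. Chase-escape, in which the chaser can only enter infected vertices, is studied on the configuration model in [8]. Both are different processes from ours.

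### 1.3 New results

Let $\mathbf I_q$ be a Bernoulli variable with mean $q$.

**Theorem 1 (strong survival).** *Strong survival holds if and only if*

$$\liminf_{n\to\infty}\,(\lambda_n^F-\lambda_n^R)\log n>-\infty .$$

*In that case $q>0$, and $N_n$ has order $n$ on survival. If $(\lambda_n^F-\lambda_n^R)\log n\to+\infty$, in particular if $\lambda^F>\lambda^R$, then $N_n/n\Rightarrow\zeta\,\mathbf I_q$.*

So strong survival always holds when $X$ and $Y$ have the same law. It also holds when $\lambda^F=\lambda^R$ and $\nu_n=\nu+O(1/\log n)$, because the Malthusian parameters are smooth functions of $\nu_n$.

No criterion in terms of the limiting laws alone is possible. Take $X\equiv1$ and $Y$ exponential of rate $\frac12\log3$, so that $\lambda_n^F-\lambda_n^R=\log\nu_n-\frac12(\nu_n-1)\log3$. Strong survival holds on the $4$-regular graph. It fails if $\lfloor n/\sqrt{\log n}\rfloor$ of the degrees are changed to $6$.

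To describe the sublinear regime, define

$$\phi(\theta,s)=\nu E e^{-\theta X+sZ},\qquad \gamma=\inf\{\theta\ge0:\ \phi(\theta,s)\le1\text{ for some }s\ge0\},$$

$$\Delta=\nu E\big[Ze^{-\lambda^FX}\big]\in(-\infty,\infty].$$

**Theorem 2 (the exponent).** *We have $q>0$ if and only if $\gamma>0$, and*

$$\frac{\log N_n}{\log n}\Rightarrow\min\{1,\gamma/\lambda^R\}\,\mathbf I_q .$$

*If $\Delta\ge0$, then $\gamma=\lambda^F$. If $\Delta<0$ and $Ee^{\eta Y}<\infty$ for some $\eta>0$, then $\gamma<\lambda^F$.*

For the exact order when $\Delta\le0$ we use a Cramér-type condition.

**(T)** $\gamma>0$, and there is $s\ge0$ such that $\phi$ is finite in a neighbourhood of $(\gamma,s)$, $\phi(\gamma,s)=1$ and $\partial_s\phi(\gamma,s)=0$.

Condition (T) implies $\Delta\le0$. Conversely, it holds whenever $\gamma>0$, $\Delta\le0$ and $Y$ has all exponential moments (Lemma 4).

**Theorem 3 (the exact order).**

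(i) *If $\Delta>0$, which is automatic when $\lambda^F\ge\lambda^R$, then $N_n$ has order $n^{\min\{1,\lambda_n^F/\lambda_n^R\}}$ on survival.*

(ii) *If (T) holds and $\nu_n=\nu+O(1/\log n)$, then on survival $N_n$ has order*

$$n^{\gamma/\lambda^R}(\log n)^{-\kappa},\qquad \kappa=\begin{cases}1/2,&\Delta=0,\\ 3/2,&\Delta<0.\end{cases}$$

**Example.** Let $X$ and $Y$ be independent exponentials of rates $1$ and $r$, and let $\nu_n=\nu+O(1/\log n)$. Then

$$\phi(\theta,s)=\frac{\nu r}{(1+\theta+s)(r-s)},\qquad \Delta=\frac1r-\frac1\nu .$$

Put $r_c=(\sqrt\nu+\sqrt{\nu-1})^2$, the threshold of [4]. For $\nu\le r<r_c$, condition (T) holds with $\gamma=2\sqrt{\nu r}-r-1$ and $s=r-\sqrt{\nu r}$. This gives the following table.

| Rate of the correction | Order of $N_n$ on survival |
|---|---|
| $r\le1$ | $n$ |
| $1<r<\nu$ | $n^{1/r}$ |
| $r=\nu$ | $n^{1/r}(\log n)^{-1/2}$ |
| $\nu<r<r_c$ | $n^{(2\sqrt{\nu r}-r-1)/(r(\nu-1))}(\log n)^{-3/2}$ |

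For $r\ge r_c$, the sequence $N_n$ is tight. On the $3$-regular graph with $r=4$, the exponent is $\sqrt2-5/4\approx0.164$, whereas the conjecture of [1] gives $1/4$.

**Method.** The lower bounds come from a second-moment count of paths that have no shortcut (Sections 3 and 4). For the upper bounds, we show that fake news becomes subcritical a bounded time after the correction reaches linear size (Section 5). That argument adapts the exploration of Janson and Luczak [9]. The exponent $3/2$ has the same origin as in branching Brownian motion with absorption [13].

## 2. Preliminaries

Constants $c,C>0$ may change from line to line and never depend on $n$, which is taken large. "With high probability" (whp) means with probability tending to one.

### 2.1 Words

A *word* of length $k\ge0$ is a sequence $\omega=((X_i,Y_i))_{i\le k}$ in $(0,\infty)^2$. Every path has a word. Put

$$S_j=\sum_{i\le j}X_i,\qquad W_j=\sum_{i\le j}(Y_i-X_i),\qquad V_j=\sum_{i\le j}\min(X_i,Y_i).$$

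For $x\ge0$, the word is *$x$-safe* if $W_j>-x$ for $1\le j\le k$. Open paths are $a$-safe, and on a tree the converse holds.

The *mass* of a measurable set $\mathcal G$ of words is

$$\|\mathcal G\|_n=\sum_{k\ge0}\nu_n^k\,P(\text{an i.i.d. word of length }k\text{ lies in }\mathcal G).$$

We allow $n=\infty$, with $\nu_\infty=\nu$. For $t\ge0$, let $M_{n,x}(t)\ge1$ be the mass of the $x$-safe words of $X$-length at most $t$.

Since $\min(X,Y)>0$, Chernoff's bound shows that for every $A$ there is $\theta$ with $P(V_j\le u)\le e^{\theta u}A^{-j}$. Hence, for all $A,u,c>0$ and a suitable $J=J(A,c)$,

$$\sum_jA^jP(V_j\le u)<\infty,\qquad \sum_{j>J\log n}A^jP(V_j\le c\log n)\le n^{-10}. \tag{2}$$

For the same reason there is $\varepsilon_0>0$ such that

$$\nu_n^jP(V_j\le\varepsilon_0j)\le2^{-j}\quad\text{for all }j. \tag{3}$$

We also have, for all real $u$,

$$\sum_j\nu_n^jP(S_j\le u)\le Ce^{\lambda_n^Fu},\qquad \sum_j\nu_n^jP(Y_1+\dots+Y_j\le u)\le Ce^{\lambda_n^Ru}. \tag{4}$$

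To see this, let $Q_n$ be the law of $(X,Y)$ tilted by $\nu_ne^{-\lambda_n^FX}$. The first sum equals $\sum_jE_{Q_n}[e^{\lambda_n^FS_j};S_j\le u]$. The expected number of visits of $S$ to a unit interval is at most $\sum_jQ_n(S_j\le1)$, which is bounded by (2). Summing over unit intervals gives the bound. The second sum is treated in the same way.

We use the classical **cycle lemma**. If a word of length $b$ has $W_b>0$, then its cyclic shift starting after the last minimum of $W_0,\dots,W_{b-1}$ is $0$-safe. So consider a shift-invariant set of words of length $b$ on which $W_b>0$. Under any i.i.d. law, its $0$-safe words carry at least a fraction $1/b$ of its probability.

### 2.2 Counting paths

In a uniform matching of $L$ half-edges, $j$ given disjoint pairs occur with probability $p(L,j)=\prod_{i\le j}(L-2i+1)^{-1}$. We have

$$p(L,j)\le(2e/L)^j,\qquad p(L,j)=(1+o(1))L^{-j}\ \text{ if }j=o(\sqrt L). \tag{5}$$

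The first bound holds because the geometric mean of the numbers $L-2i+1$, $i\le j$, is at least $((L/2)!)^{2/L}\ge L/(2e)$.

An interior vertex of a path, with its two half-edges, can be chosen in at most $\ell\nu_n$ ways. So when we count paths of $X$- or $Y$-length $O(\log n)$, (2) and (5) allow us to discard those with more than $J\log n$ edges. For the others we may replace $p(\ell,j)$ by $(1+o(1))\ell^{-j}$. This remains true after conditioning on $O(\log n)$ edges.

### 2.3 The parameter $\gamma$

**Lemma 4.**

(a) *For $\theta\ge0$, the following are equivalent:*

- *$\theta<\gamma$;*
- *$\phi(\theta,s)>1$ for all $s\ge0$;*
- *for some $b$ and $K$, there is a set $\mathcal B$ of $0$-safe words of length $b$, with all weights in $[1/K,K]$, such that $\nu^bE[e^{-\theta S_b};\mathcal B]>1$.*

(b) *We have $\gamma\le\lambda^F$. Equality holds if $\Delta\ge0$. The inequality is strict if $\Delta<0$ and $Y$ has an exponential moment.*

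(c) *If $\lambda^F\ge\lambda^R$, then $\Delta>0$.*

(d) *Under (T), either $s=0=\Delta$, or $s>0>\Delta$. If $\gamma>0$, $\Delta\le0$ and $Y$ has all exponential moments, then (T) holds.*

(e) *If $\theta>\gamma$, then $M_{n,a}(t)\le Ce^{\theta t}$.*

*Proof.* (a) The third condition implies the second, because $\nu^bE[e^{-\theta S_b};\mathcal B]\le\phi(\theta,s)^b$.

Assume the second, and put $\phi_K(s)=\nu E[e^{-\theta X+sZ};X,Y\in[1/K,K]]$. For large $K$ this function is continuous and tends to infinity with $s$. The compact sets $\{s\ge0:\phi_K(s)\le1\}$ decrease to the empty set, so one of them is empty. Fix that $K$, and let $s_*$ minimise $\phi_K$ on $[0,\infty)$.

Under the corresponding tilted law, $Z$ has nonnegative mean, and has mean zero if $s_*>0$. The central limit theorem, or the law of large numbers if the mean is positive, gives

$$\nu^bE\big[e^{-\theta S_b};\,W_b>0,\ \text{all weights in }[1/K,K]\big]\ge c\,\phi_K(s_*)^be^{-s_*\sqrt b}$$

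for large $b$. The cycle lemma costs only a factor $b$, so the third condition follows.

The second condition defines an initial interval of $[0,\infty)$ with endpoint $\gamma$, and the third is open in $\theta$. So this interval is $[0,\gamma)$.

(b) We have $\phi(\lambda^F,0)=1$, so $\gamma\le\lambda^F$. If $\Delta\ge0$, Jensen's inequality gives $\phi(\lambda^F,s)\ge1$ for all $s\ge0$. Hence $\phi(\theta,s)>1$ for $\theta<\lambda^F$. In the remaining case, $\phi$ is smooth near $(\lambda^F,0)$ and $\partial_s\phi(\lambda^F,0)=\Delta<0$, so $\gamma<\lambda^F$.

(c) This is the argument of [1, Lemma 22], with attention to strictness. We have $\lambda^FZe^{-\lambda^FX}\ge e^{-\lambda^FX}-e^{-\lambda^FY}$, strictly when $Z\ne0$. Hence $\lambda^F\Delta>1-\nu Ee^{-\lambda^FY}\ge0$.

(d) Assume (T). If $s=0$, then $\gamma=\lambda^F$ and $\Delta=0$. If $s>0$, strict convexity gives $\phi(\gamma,0)>1$. Then $\gamma<\lambda^F$, and $\Delta<0$ by (b).

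For the second claim, $\phi$ is smooth where $\theta+s>0$. Let $s$ minimise $\phi(\gamma,\cdot)$ on $[0,\infty)$. By (a) and continuity, the minimum is $1$. If $s>0$, the derivative vanishes. If $s=0$, the derivative is nonnegative and equals $\Delta\le0$, so it vanishes too.

(e) Choose $s\ge0$ with $\phi(\theta,s)<1$. Then

$$M_{n,a}(t)\le e^{\theta t+sa}\sum_k\big(\nu_n\phi(\theta,s)/\nu\big)^k\le Ce^{\theta t}.\qquad\square$$

**Lemma 5.** *On the limit tree, almost surely on the event that infinitely many vertices are exposed, the number of exposed vertices per generation is unbounded. Moreover, $q>0$ if and only if $\gamma>0$, and (1) holds.*

*Proof.* Fix $k$. Each exposed non-root vertex has a fixed positive conditional probability of being the root of a binary subtree of depth $k$ with $Z>0$ on every edge. All vertices of such a subtree are exposed. Lévy's zero–one law gives the first claim.

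If $\gamma>0$, apply Lemma 4(a) with $\theta=0$. Below an exposed child of the root, concatenations of words of $\mathcal B$ define a supercritical Galton–Watson process of exposed vertices. So $q>0$.

If $\gamma=0$, then $\phi(0,s)\le1$ for some $s\ge0$. The sum of $e^{sW}$ over generation $r\ge1$ is then a nonnegative supermartingale, so it is almost surely bounded. Each exposed vertex contributes at least $e^{-sa}$ to it. By the first claim, $q=0$.

Finally, suppose that the ball of radius $r$ in the graph is a tree with no $a$-safe path of $r$ edges from $o$. Then every exposed vertex lies in that ball. Local convergence gives (1). $\square$

## 3. The lower bound

Put

$$\lambda_n=\max(\lambda_n^F,\lambda_n^R),\qquad t_n=\frac{\log n}{\lambda_n}.$$

Given constants $\varepsilon,K>0$, call a set $\mathcal G$ of nonempty words *$(n,t)$-admissible* if each $\omega\in\mathcal G$, of length $k$, satisfies the following for $0\le j\le k$:

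- **(A1)** $\omega$ is $0$-safe and $S_k\le t$.
- **(A2)** $V_j\ge\varepsilon j-K$ and $V_k-V_{k-j}\ge\varepsilon j-K$.
- **(A3)** $\|\{\omega':\omega|_j\,\omega'\in\mathcal G\}\|_n\le Ke^{-\varepsilon j}\|\mathcal G\|_n$, where $\omega|_j$ is the prefix of length $j$.

**Proposition 6.** *Fix $\varepsilon,K,\delta>0$. There is $B$ such that, if $\mathcal G_n$ is $(n,t_n-B)$-admissible for all large $n$, then*

$$\liminf_nP\big(\#\{v:T^F(v)\le t_n\}\ge\|\mathcal G_n\|_n\big)\ge q-\delta .$$

*Proof.* Put $\delta'=\delta/30$, $\mu=\|\mathcal G_n\|_n/\nu_n$ and $\eta=\frac\varepsilon4\min(1,\lambda^F)$. We may assume $\mu>0$. By (A1) and (A2), all words of $\mathcal G_n$ have length $O(\log n)$. We choose large constants $A,I,K_1,B$, in that order.

**Step 1: a seed.** The ball of radius $r$ consists of the edges with an endpoint at graph distance less than $r$ from $o$, together with their weights and all half-edges of the vertices within distance $r$. Call it a *seed* if it is a tree with at least $I$ unpaired half-edges at vertices whose paths from $o$ are $a$-safe.

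By Lemma 5 and local convergence, there is $K_1$ such that the following holds with probability at least $q-\delta'$ for large $n$: some ball is a seed, and the smallest seed has total degree and total $X$-weight at most $K_1$.

Condition on such a smallest seed, and choose $I$ of these half-edges, $h_1,\dots,h_I$. The unpaired half-edges are matched uniformly, with fresh weights. All estimates below are uniform in the seed.

**Step 2: candidates.** A *candidate from $h_i$* is a path that starts with $h_i$, visits distinct vertices $u_1,\dots,u_k$ outside the seed, has its word in $\mathcal G_n$, and satisfies

$$d_{u_j}\le\min\{n^{1/8},\,Ae^{\eta\min(j,k-j)}\}\qquad(1\le j\le k). \tag{6}$$

By (5), the expected number of candidates from $h_i$ is

$$(1+o(1))\sum_k\nu_n^{k-1}P(\text{a word of length }k\text{ lies in }\mathcal G_n)\,\alpha_k .$$

Here $\alpha_k$ is the probability that independent vertices $u_1,\dots,u_k$ are distinct, avoid the seed and satisfy (6). The vertices $u_1,\dots,u_{k-1}$ are drawn proportionally to $d_v(d_v-1)$, and $u_k$ proportionally to $d_v$. Both laws give $v$ probability at most $Cd_v^2/n$. Therefore

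$$1-\alpha_k\le C\sum_{j\ge0}E[D_n^2;D_n>Ae^{\eta j}]+Ck\,E[D_n^2;D_n>n^{1/8}]+O(k^2n^{-3/4}).$$

The first term is at most $CE[D_n^2(1+\log D_n);D_n>A]$. The second is at most $CE[D_n^2\log D_n;D_n>n^{1/8}]$. By uniform integrability, we can fix $A$ so that, for large $n$, the expected number of candidates from $h_i$ lies between $(1-\delta')\mu$ and $(1+o(1))\mu$.

**Step 3: most candidates have no shortcut.** Extend a candidate through the seed to a path $\pi$ from $o$. This path is $a$-safe. Taking $B\ge K_1$, we have $X(\pi)\le t_n-B+K_1\le t_n$.

A *shortcut* is a path $\pi'\ne\pi[o,v]$ from $o$ to a vertex $v$ of $\pi$ such that

$$w(\pi')\le X(\pi[o,v])\quad\text{for }w=X\text{ or }w=Y .$$

Call the candidate *clean* if it has no shortcut. If it is clean, then $\pi$ is open, and each prefix of $\pi$ is the unique $X$-geodesic to its endpoint.

Condition on a candidate and its weights. Let $\Gamma$ be the tree formed by the seed and the candidate. Cut a shortcut at its visits to vertices of $\Gamma$, and call the pieces that are not edges of $\Gamma$ *excursions*. Since $\Gamma$ is a tree, there is at least one excursion.

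By Section 2.2 and (4), for $y\le t_n$ the expected number of possible excursions from $u$ to $u'$ of $w$-length at most $y$ is at most

$$Cd_ud_{u'}\big(n^{-1}e^{\lambda_ny}+n^{-10}\big). \tag{7}$$

*Shortcuts with one excursion.* Let the excursion go from $u$ to $u'$. Put $\iota(u_j)=j$, and $\iota=0$ on the seed.

The part of $\pi'$ before the excursion contains the first $\iota(u)$ edges of the candidate. The part after it, followed by $\pi[v,u_k]$, is a walk in $\Gamma$ from $u'$ to $u_k$. That walk contains the last $k-\iota(u')$ edges of the candidate. By (A2), the excursion has $w$-length at most

$$t_n-B+K_1+2K-\varepsilon\iota(u)-\varepsilon(k-\iota(u')).$$

By (6) and the choice of $\eta$, both sums

$$\sum_{u\in\Gamma}d_ue^{-\lambda_n\varepsilon\iota(u)},\qquad \sum_{u'\in\Gamma}d_{u'}e^{-\lambda_n\varepsilon(k-\iota(u'))}$$

are bounded. So by (7), such a shortcut exists with probability at most $Ce^{-\lambda_nB}+o(1)$, where $C$ does not depend on $B$.

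*Shortcuts with two or more excursions.* The first two excursions are edge-disjoint and have total $w$-length at most $t_n$. Sum over their four end half-edges, their total number $j\le J\log n$ of edges, and the fewer than $j$ ways to split $j$. By (4) and (6), the expected number of such pairs is at most

$$C\Big(\sum_{u\in\Gamma}d_u\Big)^4\frac{\log n}{n^2}\,e^{\lambda_nt_n}=O(n^{-1/2}\log^5n).$$

We can therefore fix $B$ so that each candidate is clean with conditional probability at least $1-\delta'$. Let $H_i$ be the number of clean candidates from $h_i$, and let $H=\sum_iH_i$. Then

$$EH\ge(1-2\delta')I\mu .$$

**Step 4: the second moment.** By uniqueness of geodesics, the extensions of two clean candidates agree up to their last common vertex. In particular, distinct clean candidates have distinct endpoints.

Clean candidates from different $h_i$ share no vertex outside the seed. Hence $E[H_iH_{i'}]\le(1+o(1))\mu^2$ for $i\ne i'$.

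Two clean candidates from the same $h_i$ share exactly their first $j$ edges, for some $j\ge1$. The second then either stops, or leaves $u_j$ and visits only new vertices. Given the first candidate, (A3) and (6) bound the expected number of such second paths by

$$(1+o(1))\sum_jd_{u_j}Ke^{-\varepsilon j}\nu_n\mu\le C_1\mu,$$

where $C_1$ depends only on $A,K,\varepsilon,\nu$. So $EH_i^2\le2C_1\mu^2$.

Choose $I\ge\max(4C_1/\delta',4\nu)$. Then $EH^2\le(1+\delta')(I\mu)^2$ for large $n$, and hence $E(H-I\mu)^2\le5\delta'(I\mu)^2$. With conditional probability at least $1-20\delta'$, we get $H\ge I\mu/2\ge\|\mathcal G_n\|_n$. The endpoints of the clean candidates are exposed by time $t_n$. $\square$

## 4. Admissible families

For a random word, let $\tau=\min\{k\ge1:W_k\le0\}$ and $\sigma_t=\min\{k:S_k>t\}$. Since $Q_n(X>u)\le\nu_ne^{-\lambda_n^Fu}$, decomposing according to $\sigma_t=k+1$ gives

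$$Q_n(\tau\ge\sigma_t)\le\sum_kE_{Q_n}\big[\nu_ne^{-\lambda_n^F(t-S_k)};\,\tau>k,\ S_k\le t\big]=\nu_ne^{-\lambda_n^Ft}M_{n,0}(t). \tag{8}$$

We use three classical facts about random walks.

- **(F1)** For any real random walk and $0\le z<1$, $\ \sum_{k\ge0}z^kP(\tau>k)=\exp\sum_{k\ge1}\frac{z^k}kP(W_k>0)$. This is Sparre Andersen's identity [11, XII.7].
- **(F2)** If the steps have mean zero and finite positive variance, then $P(\tau>k)\asymp k^{-1/2}$ [11, XII.7 and XVIII.5].
- **(F3)** Consider a sum of $k$ i.i.d. vectors in $\mathbb R^d$ with finite nonsingular covariance. Every unit cube has probability at most $Ck^{-d/2}$. There is $h$ such that, for large $k$, every cube of side $h$ centred within $\sqrt k$ of the mean has probability at least $ck^{-d/2}$. Both bounds follow from Stone's local limit theorem [12], which covers lattice, nonlattice and mixed laws.

**Lemma 7.** *Assume (T). Write $M_x=M_{\infty,x}$ and $m(t)=e^{\gamma t}(1+t)^{-\kappa}$, with $\kappa$ as in Theorem 3. Then $M_0(t)\asymp m(t)$ for $t\ge0$. For every $\eta>0$,*

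$$M_x(t)\le C_\eta e^{(s+\eta)x}m(t)\qquad(x,t\ge0). \tag{9}$$

*Proof.* Let $Q$ be the law tilted by $\nu e^{-\gamma X+sZ}$. Under $Q$, the pair $(X,Z)$ has exponential moments near zero, and $Z$ has mean zero and positive variance. Put $\bar x=E_QX$. For the first claim it suffices to consider large $t$.

**The case $s=0$.** Here $\gamma=\lambda^F$ and $Q=Q_\infty$. With $k_1=\lceil2t/\bar x\rceil$, (F2) and Chebyshev's inequality give

$$Q(\tau\ge\sigma_t)\ge Q(\tau>k_1)-Q(S_{k_1}\le t)\ge ct^{-1/2}.$$

The lower bound follows from (8).

For the upper bound, put $k_0=\lfloor\gamma t/(2\log\nu)\rfloor$. Words shorter than $k_0$ have mass $O(e^{\gamma t/2})$. By (4), the others contribute at most

$$C\nu^{k_0}E[e^{\gamma(t-S_{k_0})};\tau>k_0]=Ce^{\gamma t}Q(\tau>k_0)\le Cm(t).$$

**The case $s>0$.** Apply (F1) to the law proportional to $e^{-\theta X}P$, with $z=\nu Ee^{-\theta X}$ and $\theta>\lambda^F$. Uniqueness of Laplace transforms gives the identity of measures

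$$e^{-\gamma u}M_0(du)=\sum_{j\ge0}\frac{\Pi^{*j}(du)}{j!},\qquad \Pi(du)=\sum_{k\ge1}\frac1kE_Q[e^{-sW_k};\,W_k>0,\ S_k\in du]. \tag{10}$$

We claim that, for some $h$ and all large $t$,

$$\Pi([t,t+1])\le Ct^{-3/2},\qquad \Pi([t-h,t])\ge ct^{-3/2}. \tag{11}$$

Suppose first that $(X,Z)$ has nonsingular covariance under $Q$. Then, uniformly in $y$,

$$Q\big(S_k\in[t,t+1],\,W_k\in[y,y+1]\big)\le\frac C{k+(t-k\bar x)^2}.$$

The bound $C/k$ is (F3). If $|t-k\bar x|\ge2$, the $X$-sum of one half of the word must deviate from its mean by at least $|t-k\bar x|/4$. Chebyshev's inequality for that half, and (F3) for the other, give the bound $C/(t-k\bar x)^2$. For $k=1$, Chebyshev's inequality alone suffices.

Summing over integers $y\ge0$ with weight $e^{-sy}$ gives

$$\Pi([t,t+1])\le C\sum_k\frac1{k\,(k+(t-k\bar x)^2)}.$$

The terms with $k\le t/(2\bar x)$ contribute $O(t^{-2}\log t)$, and the rest contribute $O(t^{-3/2})$. For the lower bound, apply (F3) to the square $[t-h,t]\times[1,1+h]$. There are at least $c\sqrt t$ values of $k$ that each contribute at least $ct^{-2}$.

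Suppose next that the covariance is singular. Then $S_k=k\bar x+\beta W_k$ for some constant $\beta$. On the event $\{W_k>0,\ S_k\in[t,t+1]\}$ we have $(1+|\beta|)W_k\ge|t-k\bar x|-1$. Also $E_Q[e^{-sW_k/2};W_k>0]\le Ck^{-1/2}$, by (F3). Hence

$$\Pi([t,t+1])\le C\sum_kk^{-3/2}e^{-c|t-k\bar x|}\le Ct^{-3/2}.$$

For the lower bound, (F3) gives $Q(1\le W_k\le C)\ge ck^{-1/2}$. On this event $S_k=k\bar x+O(1)$, so one suitable $k$ suffices when $h$ is large. This proves (11).

The term $j=1$ of (10) now gives $M_0(t)\ge cm(t)$. The measure $\Pi$ is locally finite by (2), so by (11) it has finite total mass $|\Pi|$. If $j$ numbers sum to at least $t$, one of them is at least $t/j$. Therefore

$$\Pi^{*j}([t,t+1])\le Cj\,|\Pi|^{j-1}(1+t/j)^{-3/2}\le Cj^{5/2}|\Pi|^{j-1}(1+t)^{-3/2}.$$

Summing in (10) gives $M_0(t)\le Cm(t)$.

**Proof of (9).** For large $b$, the event $\{\sqrt b\le W_b\le2\sqrt b,\ S_b\le2\bar xb\}$ has $Q$-probability at least $c$. Cover this region by $O(b^{3/2})$ unit squares and apply the cycle lemma. We obtain $u\ge0$ and $y\ge\sqrt b$ such that the set $\mathcal B$ of $0$-safe words of length $b$ with

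$$S_b\in[u-1,u],\qquad W_b\in[y,y+1]$$

has $Q$-probability at least $cb^{-5/2}$. For large $b$, it follows that

$$\|\mathcal B\|_\infty\ge cb^{-5/2}e^{\gamma u-sy}\ge e^{\gamma u-(s+\eta)y}.$$

A word of $\mathcal B$ followed by an $(x+y)$-safe word is $x$-safe. So $\|\mathcal B\|_\infty M_{x+y}(t)\le M_x(t+u)$. Put $\psi(x)=\sup_tM_x(t)/m(t)$. Since $m(t+u)\le e^{\gamma u}m(t)$, we get $\psi(x+y)\le e^{(s+\eta)y}\psi(x)$. The function $\psi$ is nondecreasing and $\psi(0)<\infty$, so (9) follows. $\square$

**Lemma 8.** *In each case below there are $\varepsilon,K,c,t_0>0$ with the following property. For all large $n$ and all $t\in[t_0,t_n]$, there is an $(n,t)$-admissible family of mass at least*

(i) *$ce^{\lambda_n^Ft}$, if $\Delta>0$;*

(ii) *$c\,m(t)$, if (T) holds and $\nu_n=\nu+O(1/\log n)$;*

(iii) *$ce^{\theta t}$, if $0<\theta<\gamma$.*

*Proof.* Decreasing $\varepsilon$ or increasing $K$ weakens (A2) and (A3). We may therefore verify them with different constants.

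Let $\mathcal W$ be the set of $0$-safe words of $X$-length at most $t$, and let $\varepsilon\le\varepsilon_0$. Split off the last $j$ letters and use (3). This shows that the words of $\mathcal W$ that violate the second half of (A2) have mass at most

$$M_{n,0}(t)\sum_{j>K/\varepsilon}2^{-j}. \tag{12}$$

**(i)** The convex function $\eta\mapsto\phi(\lambda^F,-\eta)$ is finite on $[0,\lambda^F]$, and its right derivative at zero is $-\Delta<0$. So for some small $\eta>0$ and some $c>0$, we have $E_{Q_n}e^{-\eta Z}\le1-c$ for large $n$. The maximal inequality for the supermartingale $(e^{-\eta W_k})_{k\ge1}$ gives $Q_n(\tau=\infty)\ge c$. By (8) and (4), $M_{n,0}(t)\asymp e^{\lambda_n^Ft}$.

By (3) and (4), the words of $\mathcal W$ that violate the first half of (A2) have mass at most $Ce^{\lambda_n^Ft}\sum_{j>K/\varepsilon}2^{-j}$. For large $K$ and $t$, the nonempty words of $\mathcal W$ that satisfy (A2) therefore have mass at least $ce^{\lambda_n^Ft}$.

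The continuations of a prefix of length $j$ have mass at most $Ce^{\lambda_n^F(t-S_j)}$, and $S_j\ge\varepsilon j-K$. This gives (A3).

**(ii)** We first work with $\|\cdot\|_\infty$ and the law $Q$ of Lemma 7. Take $0<\varepsilon\le\varepsilon_0$ with $\varepsilon<E_Q\min(X,Y)$, and put $\varepsilon_1=\gamma\varepsilon/(4s+4)$. Call a prefix of length $j$ *bad* if

$$V_j<\varepsilon j-K\quad\text{or}\quad W_j>\varepsilon_1j+K .$$

By Chernoff's bound, this has $Q$-probability at most $2e^{-cj}$, uniformly in $K\ge0$. For fixed $j$, the probability tends to zero as $K\to\infty$.

Let $0<\eta\le\min(1,\gamma/2)$. For $0\le u\le t$ we have $m(t-u)\le e^{-\gamma u}(1+u)^\kappa m(t)$. So by (9), the continuations within $\mathcal W$ of a prefix of length $j$ have mass at most

$$M_{W_j}(t-S_j)\le C_\eta\,m(t)\,e^{(s+\eta)W_j-(\gamma-\eta)S_j}. \tag{13}$$

By Cauchy–Schwarz, the words of $\mathcal W$ with a bad prefix have mass at most

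$$C_\eta m(t)\sum_jE_Q[e^{\eta(S_j+W_j)};\text{ bad at }j]\le C_\eta m(t)\sum_j\big(E_Qe^{2\eta Y}\big)^{j/2}Q(\text{bad at }j)^{1/2}.$$

Fix $\eta$ so small that this series is dominated by a convergent geometric series, uniformly in $K$. Its sum then tends to zero as $K\to\infty$.

Remove from $\mathcal W$ these words, the words counted in (12), and the empty word. For large $K$ and $t$, the remaining family has mass at least $cm(t)$ and satisfies (A1) and (A2). For its prefixes, (13) is at most $Cm(t)e^{-\gamma\varepsilon j/4}$, which gives (A3).

Since $t\le t_n$, the words of this family have length $k=O(\log n)$. For such lengths $\nu_n^k\asymp\nu^k$, uniformly. So the same conclusions hold for $\|\cdot\|_n$.

**(iii)** Take $\mathcal B,b,K$ from Lemma 4(a). Define $\theta_n$ by $\nu_n^bE[e^{-\theta_nS_b};\mathcal B]=1$, so that $\theta<\theta_n\le\lambda_n^F$ for large $n$. Let $\widehat E$ refer to i.i.d. blocks with this tilted law.

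The concatenations of blocks with $X$-length at most $u\ge0$ have mass

$$\sum_{i\ge0}\widehat E[e^{\theta_nS_{ib}};S_{ib}\le u]\asymp e^{\theta_nu},$$

because each block has $X$-length in $[b/K,bK]$. Take the nonempty concatenations of $X$-length at most $t$. Conditions (A1) and (A2) are immediate. After a prefix of length $j$, fewer than $b$ letters complete the current block. So the continuations have mass at most $C\nu_n^be^{\theta_n(t-j/K)}$, which gives (A3). $\square$

## 5. The upper bound

Put $t_n^R=(\log n)/\lambda_n^R$. A first-moment count controls the vertices exposed by time $t_n^R+O(1)$. The work in this section is to control those exposed later.

### 5.1 An exploration

Let $T(v)=\min(T^F(v),T^R(v))$. For every edge $e=uv$,

$$T(v)\le T(u)+\max(X_e,Y_e). \tag{14}$$

Indeed, the news that first reaches $u$ crosses $e$, and it can be stopped at $v$ only if the correction has already arrived there.

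Give each half-edge $h$ an independent uniform label $U_h\in(0,1)$ and an independent pair $(X_h,Y_h)$. Initially all half-edges are *free*. Repeat the following step.

1. Among the vertices with a free half-edge, take one with least $T$, breaking ties by index. Call its first free half-edge the *initiator*.
2. Pair the initiator with the other free half-edge of largest label, the *target*. Give the new edge the weights of the target.

In step 1, $T$ is computed from the edges formed so far, and may be infinite. Since weights are positive, no later edge can deliver either news by that least time. So the chosen vertex, and all arrivals up to and including that time, are the same as in the final graph. Given the previous pairings and weights, the free labels are exchangeable, so each target is uniform. The procedure therefore generates the weighted configuration model.

For $x\in(0,1)$, *stage $x$* is the state just before the first target with label at most $x$. It is determined by the $\sigma$-field $\mathcal H_x$ generated by $o$ and by the half-edges with label above $x$, together with their labels and weights. At stage $x$, every free half-edge, except possibly the next initiator, has label at most $x$. Given $\mathcal H_x$, the remaining matching is uniform, with fresh weights.

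Let $L(x)$ be the number of free half-edges at stage $x$. Let $\Theta(x)$ be the least value of $T$ among their vertices. As in [9],

$$L(x)=\ell\,(x^2+o_P(1)). \tag{15}$$

Indeed, minus the logarithm of the $i$th target label is a sum of independent exponentials of rates $\ell-1,\ell-3,\dots,\ell-2i+1$. While $\ell-2i\ge c\ell$, this sum has mean $\frac12\log\frac\ell{\ell-2i}+o(1)$ and variance $O(1/\ell)$.

Fix $b>0$. Call a half-edge $h$ *slow* if $U_h\le x$ or $\max(X_h,Y_h)>b$. Half-edges are slow independently, with probability

$$z=x+(1-x)P(\max(X,Y)>b).$$

Let $\Lambda=\Lambda(x,b)$ be the set of vertices all of whose half-edges are slow. It is $\mathcal H_x$-measurable.

A half-edge that is not slow is either a target before stage $x$, or an initiator no later than the next step. So (14) gives

$$T(v)>\Theta(x)+b\ \Longrightarrow\ v\in\Lambda. \tag{16}$$

Put $g(z)=E[Dz^{D-1}]/ED$, and let $\xi$ be its smallest fixed point in $[0,1]$. Since $\nu>1$, we have $\xi<1$, $g'(\xi)<1$, and $g(x)<x$ on $(\xi,1)$. Also $\zeta=1-E\xi^D$.

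Let $k_v(y)$ be the number of half-edges at $v$ with label at most $y$. For fixed $y\le x$,

$$\frac{|\Lambda|}n\to Ez^D,\qquad \frac1\ell\sum_{v\in\Lambda}k_v(y)\to yg(z),\qquad \frac1\ell\sum_{v\in\Lambda}k_v(x)(k_v(x)-1)\to x^2g'(z) \tag{17}$$

in probability. The means converge to these limits. Each sum has independent terms over the vertices, and has variance at most $\sum_vd_v^4=o(n^2)$.

**Lemma 9.** *For $c>0$ and $y\in(\xi,1)$ there is $B$ such that the following holds whp. For every $t$, if at least $cn$ vertices have $T\le t$, then $\Theta(y)\le t+B$.*

*Proof.* By (15), we can choose $x_0\in(y,1)$ so that whp fewer than $cn$ half-edges are paired at stage $x_0$. If $cn$ vertices have $T\le t$, one of them then still has a free half-edge. Hence $\Theta(x_0)\le t$.

Now let $g(x)<x'<x$, and choose $b$ so large that $g(z)<x'$. Suppose that $\Theta(x')>\Theta(x)+b$. By (16), every free half-edge at stage $x'$ belongs to a vertex of $\Lambda(x,b)$. By (17),

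$$L(x')\le\ell\,(x'g(z)+o_P(1)),$$

which contradicts (15) whp. So $\Theta(x')\le\Theta(x)+b$ whp.

The sequence $x_{i+1}=(x_i+g(x_i))/2$ decreases to $\xi$, so it falls below $y$ after finitely many steps. Since $\Theta$ is nonincreasing, the lemma follows. $\square$

### 5.2 The final size

**Proposition 10.** *For every $\delta>0$ there are $B$ and $C$ such that*

$$\limsup_nP\big(N_n>C\,M_{n,a}(t_n^R+B)\big)\le\delta .$$

*Proof.* Choose $x\in(\xi,1)$, $b$ and $\rho$ with $g'(z)<\rho<1$. Write $\Theta=\Theta(x)$ and $L=L(x)$.

**Step 1: the time of stage $x$.** Apply Proposition 6 and Lemma 8(i) to the auxiliary weights $(Y,2Y)$. For these weights $\Delta>0$, $q=\zeta$ and $t_n=t_n^R$. We obtain $c>0$ such that, with limiting probability at least $\zeta-\delta/3$, at least $cn$ vertices are within $Y$-distance $t_n^R$ of $o$.

In the original model these vertices have $T\le t_n^R+a$. On this event, Lemma 9 gives whp

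$$\Theta\le t:=t_n^R+B$$

for a suitable $B$.

By local convergence, the component of $o$ has at most $C$ vertices with limiting probability at least $1-\zeta-\delta/3$, for large $C$. The two events are disjoint. So outside an event of probability $2\delta/3+o(1)$, either $N_n\le C$ or $\Theta\le t$.

**Step 2: the spread after stage $x$.** Let $\mathcal S$ consist of the vertices exposed by time $\Theta$, together with their neighbours along edges present at stage $x$. Both $\Theta$ and $\mathcal S$ are $\mathcal H_x$-measurable.

Call a path a *tail* if it satisfies three conditions:

- it starts in $\mathcal S$;
- it uses only edges formed after stage $x$;
- each interior vertex at $X$-distance more than $b$ from the start, measured along the path, lies in $\Lambda$.

We claim that every exposed vertex $v\notin\mathcal S$ is the endpoint of a tail. Take an open path to $v$ of least $X$-length. It reaches each of its vertices $u$ at time $T^F(u)=T(u)$, since otherwise we could replace a prefix and erase loops.

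Consider the part of this path from its last vertex in $\mathcal S$. Any edge present at stage $x$ has an endpoint with $T\le\Theta$. If such an edge lies on our path, both its endpoints are therefore in $\mathcal S$. So the part under consideration uses only later edges. Its first vertex thus has a free half-edge at stage $x$, and so has $T\ge\Theta$. The claim now follows from (16).

Let $f_v$ be the number of free half-edges of $v$ at stage $x$. The next initiator changes $\sum_v f_v(f_v-1)$ by at most $2\max_v d_v=o(n)$. So by (15) and (17), the following $\mathcal H_x$-measurable event holds whp:

$$L\ge cn,\qquad \sum_vf_v(f_v-1)\le C_0L,\qquad \sum_{v\in\Lambda}f_v(f_v-1)\le\rho L .$$

Work on this event, and put $k_*=\lceil\log^2n\rceil$. Classify tails by the number $j$ of interior vertices within $X$-distance $b$ of the start. By (5) and (2), the conditional expected number of tails with $k\le k_*$ edges and a given first half-edge is at most

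$$p(L,k)\,L\sum_{j=0}^{k-1}P(S_j\le b)\,(C_0L)^j(\rho L)^{k-1-j}\le C\rho^k .$$

A prefix of a tail is a tail, and $\ell\rho^{k_*}\to0$. So whp no tail has $k_*$ or more edges. Hence whp $N_n$ is at most $|\mathcal S|$ plus the number of shorter tails. Given $\mathcal H_x$, this quantity has expectation at most $C\sum_{v\in\mathcal S}d_v$.

**Step 3: the size of $\mathcal S$.** Suppose that $\Theta\le t$. Each vertex of $\mathcal S$ is then the endpoint of a path from $o$ which, possibly after deleting its last edge, is $a$-safe and has $X$-length at most $t$.

Count such paths as in Section 2.2, weighting each by the degree of its endpoint. The endpoint contributes a factor $\sum_vd_v^2\le C\ell$. This gives

$$E\Big[\sum_{v\in\mathcal S}d_v;\ \Theta\le t\Big]\le C\,M_{n,a}(t).$$

Markov's inequality completes the proof. $\square$

## 6. Proofs of the theorems

**Proof of Theorem 3.** (i) Proposition 6 and Lemma 8(i) give a lower bound of order

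$$e^{\lambda_n^Ft_n}=n^{\min\{1,\lambda_n^F/\lambda_n^R\}},$$

with limiting probability arbitrarily close to $q$. Proposition 10 and (4) give, with no assumption on $\Delta$,

$$N_n=O_P\big(n^{\lambda_n^F/\lambda_n^R}\big). \tag{18}$$

Together with $N_n\le n$ and (1), this proves (i).

(ii) By Lemma 4(c) and (d), $\lambda^F<\lambda^R$. Since $\nu_n=\nu+O(1/\log n)$, we have

$$t_n=t_n^R=\frac{\log n}{\lambda^R}+O(1),\qquad m(t_n)\asymp n^{\gamma/\lambda^R}(\log n)^{-\kappa}.$$

The lower bound follows from Proposition 6 and Lemma 8(ii).

For the upper bound, let $t=t_n^R+B$. Discard the words longer than $J\log n$ using (2), and use $\nu_n^k\asymp\nu^k$ for the others. By (9),

$$M_{n,a}(t)\le CM_{\infty,a}(t)+1\le Cm(t).$$

Now apply Proposition 10. $\square$

**Proof of Theorem 2.** The statements about $q$ and $\gamma$ are in Lemmas 5 and 4(b). If $\gamma=0$, then $q=0$, and $N_n$ is tight by (1).

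Let $\gamma>0$. For $0<\theta<\gamma$, Proposition 6 and Lemma 8(iii) give $N_n\ge cn^{\theta/\lambda_n}$, with limiting probability arbitrarily close to $q$. For $\theta>\gamma$, Proposition 10 and Lemma 4(e) give $N_n=O_P(n^{\theta/\lambda_n^R})$. Also $N_n\le n$.

By Lemma 4(b) and (c),

$$\frac\gamma{\max(\lambda^F,\lambda^R)}=\min\{1,\gamma/\lambda^R\}.$$

Let $\theta\to\gamma$ from both sides and use (1). $\square$

**Proof of Theorem 1.** Suppose that the lower limit is $-\infty$. Then (18) shows that $N_n/n\to0$ in probability along a subsequence, so strong survival fails.

Otherwise $\lambda^F\ge\lambda^R$. Lemmas 4 and 5 give $\Delta>0$, $\gamma=\lambda^F>0$ and $q>0$. Moreover $n^{\min\{1,\lambda_n^F/\lambda_n^R\}}\asymp n$. By Theorem 3(i), $N_n$ has order $n$ on survival, and strong survival holds.

Finally, suppose that $(\lambda_n^F-\lambda_n^R)\log n\to\infty$, and fix $\delta>0$. By (17), we can choose $x\in(\xi,1)$ and $b$ so that $|\Lambda|\le(1-\zeta+\delta)n$ whp.

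By Proposition 6 and Lemma 8(i), with limiting probability at least $q-\delta$, at least $cn$ vertices are exposed by time $t_n$. On that event, Lemma 9 and (16) show that whp at least $(\zeta-\delta)n$ vertices have $T\le t_n+B$, for a suitable $B$.

By path counting and (4), the expected number of vertices with $T^R\le t_n+B$ is $O(n^{\lambda_n^R/\lambda_n^F})=o(n)$. Hence

$$\liminf_nP\big(N_n\ge(\zeta-2\delta)n\big)\ge q-\delta .$$

The largest component has $(\zeta+o_P(1))n$ vertices [9], which bounds $N_n$ from above. Together with (1), this gives $N_n/n\Rightarrow\zeta\,\mathbf I_q$. $\square$
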